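\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\umu}{\underline{\mu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Conjecture A}

\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{McKay bijections and skew tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Giannelli's theorem that symmetric groups admit McKay bijections which do not increase character degrees. The proof is elementary and treats all primes at once.
\end{abstract}

\maketitle

\section{Introduction}

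Fix a prime $p$. For a finite group $G$, write $\Irr_{p'}(G)$ for the set of its irreducible characters of degree not divisible by $p$. If $P$ is a Sylow $p$-subgroup of $G$, then
$$|\Irr_{p'}(G)|=|\Irr_{p'}(N_G(P))|.$$
This equality, conjectured by McKay, was established for symmetric groups by Olsson \cite{Ol76}, and for all finite groups by Cabanes and Sp\"ath \cite{CS}, building on the reduction in \cite{IMN}. Giannelli \cite{G} has predicted that the degrees on the two sides can be compared as well.

\begin{conjA}[Giannelli]
For every finite group $G$ with Sylow $p$-subgroup $P$, some bijection
$$\varepsilon:\Irr_{p'}(G)\rightarrow\Irr_{p'}(N_G(P))$$
satisfies $\varepsilon(\chi)(1)\leq\chi(1)$ for every $\chi\in\Irr_{p'}(G)$.
\end{conjA}

Hung, Mart\'inez and Navarro \cite{HMN} reduced Conjecture A to a question on simple groups and settled it for $p=2$. It is also known for $p$-solvable groups (see the introduction of \cite{G}). One of its consequences, an inequality for the sum of the squares of the $p'$-degrees, has since been proved unconditionally by Law \cite{Law}. The subject of this note is the main result of \cite{G}.

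\begin{thm}[Giannelli]\label{thm: MAIN}
For all $n$ and all primes $p$, the symmetric group $S_n$ satisfies Conjecture A.
\end{thm}

The proof in \cite{G} is the only one we know that covers odd primes. It relies on the theory of Sylow branching coefficients \cite{GL2,GL3}, on Rasala's work on minimal degrees \cite{Ras}, on a theorem of Bessenrodt on hooks \cite{Bess} and on the Littlewood--Richardson rule. It splits into cases according to $p$ and the leading $p$-adic term of $n$. The range $n<p^2$ needs a separate argument, which is replaced by direct computation when $p\leq 7$.

The proof given here needs none of these results and no computation for small groups. Apart from textbook facts, it uses only the classical descriptions of $\Irr_{p'}(S_n)$ and of the Sylow normaliser (Theorems \ref{thm: Mac} and \ref{thm: Fong}).

We keep the outer frame of \cite{G}. Thus we remove the leading term $ap^k$ from $n$, fix a $p^k$-core $\gamma$, sort the partitions $\lambda$ with this core by the longest row or column in their quotient, and reserve local characters of small degree for the first few classes. What changes is that we work directly with the skew diagram $\lambda/\gamma$. Its rows and columns are bounded by the quotient with no error term coming from $\gamma$ (Lemma \ref{lem: width}). A single inequality (Proposition \ref{prop: key}) then bounds its number of standard tableaux from below by a number of matchings in a path. This bound is strong enough for all $p$, $a$ and $k$, and it leaves only a greedy assignment in four steps.

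The devices used for Proposition \ref{prop: key} are familiar ones. Lower bounds for degrees by induction along the branching rule appear, for instance, in \cite{Ja}, and counting tableaux by rearranging incomparable nodes is standard in the theory of linear extensions (see \cite[Section 2]{MPP}).

\section{Background and Notation}\label{sec: 2}

For integers $x\leq y$ put $[x,y]=\{x,\ldots,y\}$. Let $\cP(n)$ be the set of partitions of $n$. We identify a partition $\lambda$ with its Young diagram, whose node $(u,v)$ lies in row $u$ and column $v$, and we write $\lambda'$ for the conjugate partition. The character $\chi^\lambda\in\Irr(S_n)$ has degree $f^\lambda$, the number of standard tableaux of shape $\lambda$. Since the squares of the degrees add up to $n!$, we have $f^\lambda\leq\sqrt{n!}$. Put $\cP_{p'}(n)=\{\lambda\in\cP(n)\mid p\nmid f^\lambda\}$.

\subsection{Skew diagrams}\label{sec: skew}
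Order $\ZZ^2$ componentwise. A \textit{skew diagram} is a finite subset $\sigma\subseteq\ZZ^2$ that is convex, meaning that $x\leq y\leq z$ and $x,z\in\sigma$ imply $y\in\sigma$. An example is the difference $\lambda/\gamma$ of two partitions $\gamma\subseteq\lambda$. We let $w(\sigma)$ be the largest number of nodes of $\sigma$ in one row or one column, and we call $\sigma$ a \textit{line} if $w(\sigma)=|\sigma|$.

A \textit{standard tableau} of shape $\sigma$ is a listing of the nodes of $\sigma$ in which $x$ precedes $y$ whenever $x<y$. We write $f^\sigma$ for the number of these. If $x\neq y$ are minimal nodes of $\sigma$, then $\sigma\smallsetminus x$ and $\sigma\smallsetminus y$ are skew diagrams. Counting the listings that begin with $x$ or $y$ gives
\begin{equation}\label{eq: branch}
f^\sigma\geq f^{\sigma\smallsetminus x}+f^{\sigma\smallsetminus y}.
\end{equation}
Counting the listings of $\lambda$ that begin with the nodes of $\gamma$ gives
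\begin{equation}\label{eq: concat}
f^\lambda\geq f^{\lambda/\gamma}f^\gamma.
\end{equation}

Neither $f^\sigma$ nor $w(\sigma)$ changes if $\sigma$ is transposed or rotated by a half turn, and the rotation exchanges minimal and maximal nodes. By convexity, a skew diagram with just one minimal and one maximal node is a rectangle. Therefore \textit{a non-empty skew diagram that is not a rectangle has at least two minimal nodes, possibly after rotation}.

\subsection{Cores and quotients}\label{sec: beta}
The following facts can be found in \cite[Section 2.7]{JK} or \cite[Chapter I]{Ol93}. Let $q\geq 2$, and let $\cQ(q,a)$ be the set of $q$-tuples $\umu=(\mu^{(1)},\ldots,\mu^{(q)})$ of partitions of total size $a$. If $\gamma$ is a $q$-core and $n=aq+|\gamma|$, let $\cP(n\mid\gamma)$ be the set of partitions of $n$ with $q$-core $\gamma$. They all contain $\gamma$, and taking $q$-quotients is a bijection
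$$Q:\cP(n\mid\gamma)\rightarrow\cQ(q,a).$$

To describe it, put $X(\lambda)=\{\lambda_i-i\mid i\geq1\}$. If $Q(\lambda)=\umu$, then $X(\lambda)$ is obtained from $X(\gamma)$ by adding $q\mu^{(s)}_i$ to the $i$th largest element congruent to $s$ modulo $q$, for all $i$ and $s$. The conjugate $\lambda'$ has $q$-core $\gamma'$, and its quotient consists of the conjugates of the $\mu^{(s)}$ in some order. Finally, increasing a single element of $X(\gamma)$ amounts to adding a rim hook to $\gamma$, and a rim hook contains no $2\times2$ square.

We use Macdonald's criterion \cite{Mac} in its recursive form (see also \cite[Proposition 6.4]{Ol93}).

\begin{thm}\label{thm: Mac}
Let $n=ap^k+r$ with $k\geq1$, $a\in[1,p-1]$ and $0\leq r<p^k$. A partition of $n$ lies in $\cP_{p'}(n)$ if and only if its $p^k$-core lies in $\cP_{p'}(r)$.
\end{thm}

\subsection{Sylow normalisers and wreath products}\label{sec: wreath}
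Let $P_n$ be a Sylow $p$-subgroup of $S_n$, with normaliser $N_n$ and derived subgroup $P_n'$. Let $F=C_p\rtimes C_{p-1}$ be the affine group of the field with $p$ elements. For the next statement see \cite[Section 2]{Fong}; it is also recalled in \cite[Section 2]{BN}.

\begin{thm}\label{thm: Fong}
Let $n=\sum_{i\geq0}a_ip^i$ be the $p$-adic expansion of $n$. Then
$$\Irr_{p'}(N_n)=\Irr(N_n/P_n')\quad\text{and}\quad N_n/P_n'\cong\prod_{i\geq0}\big(F^{\times i}\wr S_{a_i}\big).$$
\end{thm}

The group $F$ has $p-1$ linear characters and one more irreducible character, of degree $p-1$. So for $q=p^k$, with $k\geq 1$, the group $F^{\times k}$ has $q$ irreducible characters. Their degrees $d_1\leq\cdots\leq d_q$ satisfy
\begin{equation}\label{eq: d}
d_1=d_2=1,\qquad d_{q-1}\leq(p-1)^{k-1},\qquad d_q=(p-1)^k\leq q-1.
\end{equation}
This includes $p=2$, where all the degrees are $1$. By \cite[Chapter 4]{JK}, the irreducible characters of $F^{\times k}\wr S_a$ can be labelled as $\theta_{\umu}$, for $\umu\in\cQ(q,a)$, in such a way that
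\begin{equation}\label{eq: wreath}
\theta_{\umu}(1)=a!\prod_{s=1}^q\frac{f^{\mu^{(s)}}\,d_s^{\,|\mu^{(s)}|}}{|\mu^{(s)}|!}.
\end{equation}

\section{Preliminary results}

In this section we bound the degrees $\theta_{\umu}(1)$ from above and the numbers $f^{\lambda/\gamma}$ from below. The resulting statements, Lemma \ref{lem: local} and Corollary \ref{cor: global}, involve the same thresholds.

\begin{nota}\label{not: main}
Let $n=aq+r$, where $q=p^k$, $k\geq1$, $a\in[1,p-1]$ and $0\leq r<q$. Fix $\gamma\in\cP(r)$, which is a $q$-core because $r<q$. Write $\cQ=\cQ(q,a)$ and
$$\Delta_x=\{\umu\in\cQ\mid\max_s w(\mu^{(s)})=x\}.$$
Then $\cQ$ is the disjoint union of $\Delta_1,\ldots,\Delta_a$, and $\Delta_0$ is empty. The elements of $\Delta_a$ have a single non-empty component, equal to $(a)$ or $(1^a)$. These sets were introduced, as sets of partitions of $n$, in \cite[Section 3.2]{G}.
\end{nota}

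\subsection{Local degrees}
The estimate that opens the next proof is a variant of one in \cite[Section 3.1]{G}.

\begin{lem}\label{lem: local}
Among the characters $\theta_{\umu}$, with $\umu\in\cQ$:
\begin{itemize}
\item[(a)] at least two have degree $1$;
\item[(b)] at least $|\Delta_a|$ have degree at most $aq-1$;
\item[(c)] at least $|\Delta_a\cup\Delta_{a-1}|$ have degree at most $(q-1)^a$;
\item[(d)] all have degree at most $(q-1)^a\sqrt{a!}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $b=|\mu^{(q)}|$. We have $a!/b!\leq(p-1)^{a-b}$, and $f^{\mu^{(s)}}\leq|\mu^{(s)}|!$ for all $s$. Hence \eqref{eq: d} and \eqref{eq: wreath} give
\begin{equation}\label{eq: top}
\theta_{\umu}(1)\leq(p-1)^{a-b}(p-1)^{(k-1)(a-b)}(p-1)^{kb}f^{\mu^{(q)}}\leq(q-1)^af^{\mu^{(q)}}.
\end{equation}
This proves (d).

Placing $(a)$ or $(1^a)$ in position $1$ or $2$ gives a character of degree $1$, which proves (a).

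If $a=1$, then (b) follows from $d_q\leq q-1$. If $a\geq2$, then $|\Delta_a|=2q$ and we have just found four linear characters. Placing $(a-1)$ in position $1$ or $2$, and $(1)$ in a position $s\geq3$, gives $2(q-2)$ further characters, of degree $ad_s\leq aq-1$. This proves (b).

For (c), suppose that some $\umu\in\Delta_a\cup\Delta_{a-1}$ has $\theta_{\umu}(1)>(q-1)^a$; otherwise there is nothing to prove. By \eqref{eq: top}, $\mu^{(q)}$ is not a line, so $a\geq|\mu^{(q)}|\geq3$. The other components have at most $a-3$ nodes, so $w(\mu^{(q)})\geq a-1$. Thus $\mu^{(q)}$ is $(a-1,1)$ or $(2,1^{a-2})$, and there are at most two such $\umu$. To replace them, use two of the $\binom qa\geq2$ elements of $\Delta_1$. These lie outside $\Delta_a\cup\Delta_{a-1}$ because $a\geq 3$, and their characters have degree at most $(q-1)^a$ by \eqref{eq: top}.
\end{proof}

\subsection{Counting skew tableaux}
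We begin with a bound that applies to rim hooks.

\begin{lem}\label{lem: rim}
Let $\sigma$ be a skew diagram with $m$ nodes that is not a line and contains no $2\times2$ square. Then $f^\sigma\geq m-1$.
\end{lem}
\begin{proof}
As $\sigma$ is not a rectangle, we may assume that it has two minimal nodes $x$ and $y$. So $f^\sigma\geq2$, which settles $m\leq3$. If $m\geq4$, then $\sigma\smallsetminus x$ and $\sigma\smallsetminus y$ share at least two nodes. They cannot both be lines, since $\sigma$ would then be one. By induction and \eqref{eq: branch}, we get $f^\sigma\geq(m-2)+1$.
\end{proof}

For integers $s,j\geq0$, let $M(s,j)$ be the number of ways to choose at most $j$ disjoint pairs of consecutive integers in $[1,s]$. This number is non-decreasing in $s$ and $j$, and is constant for $j\geq\lfloor s/2\rfloor$. Distinguishing whether or not $s$ belongs to a chosen pair, we find
\begin{equation}\label{eq: rec}
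M(s,j)=M(s-1,j)+M(s-2,j-1)\qquad(s\geq2,\ j\geq1).
\end{equation}
Making independent choices in two adjacent intervals, we find
\begin{equation}\label{eq: mult}
M(s+t,i+j)\geq M(s,i)\,M(t,j).
\end{equation}
Also $M(s,1)=s$ and $M(s,2)=s+\binom{s-2}{2}$ for $s\geq2$.

The following inequality is the main step of the proof.

\begin{prop}\label{prop: key}
Let $\sigma$ be a skew diagram with $m\geq2$ nodes, and let $j\geq 0$ be an integer with $w(\sigma)\leq m-j$. Then $f^\sigma\geq M(m-2,j)$.
\end{prop}
\begin{proof}
We use induction on $m$. Lowering $j$ if necessary, which does not change $M(m-2,j)$, we may assume that $2j\leq m-2$. The case $j=0$ is trivial, so let $j\geq1$. In particular $m\geq4$ and $\sigma$ is not a line.

\smallskip

\textbf{Case 1.} Suppose that $\sigma$ is not a rectangle. We may assume that it has at least two minimal nodes. We claim that some minimal node $x$ satisfies
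$$w(\sigma\smallsetminus x)\leq m-1-j.$$
Any minimal node will do if $w(\sigma)<m-j$. Otherwise, after transposing if necessary, $\sigma$ has a row $L$ with $m-j>m/2$ nodes. Let $x$ be the leftmost node of $L$. A node of $\sigma$ smaller than $x$ would lie in an earlier row. By convexity, $\sigma$ would then contain the node directly above each node of $L$, which is impossible as $2|L|>m$. So $x$ is minimal. Every other row or column meets $L$ at most once, and hence has at most $j+1\leq m-1-j$ nodes. The claim follows.

Let $y$ be another minimal node. Then $w(\sigma\smallsetminus y)\leq(m-1)-(j-1)$. By \eqref{eq: branch}, induction and \eqref{eq: rec},
$$f^\sigma\geq M(m-3,j)+M(m-3,j-1)\geq M(m-2,j).$$

\smallskip

\textbf{Case 2.} Suppose that $\sigma$ is a rectangle, say $\sigma=[1,b]\times[1,c]$ with $2\leq b\leq c$. List its nodes $(u,v)$ as $x_1,\ldots,x_m$, by increasing $u+v$ and, within each antidiagonal, by increasing $u$. This is a standard tableau.

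We claim that $x_i$ and $x_{i+1}$ are incomparable for $2\leq i\leq m-2$. This is clear if they lie on the same antidiagonal. Otherwise $x_i$ ends the antidiagonal $u+v=s$ and $x_{i+1}$ begins the next one, where $3\leq s\leq b+c-2$. In particular $c\geq3$. Their rows are $\min(b,s-1)$ and $\max(1,s+1-c)$ respectively, and the second number is smaller than the first. So $x_{i+1}$ lies in an earlier row and a later column than $x_i$, as claimed.

We may therefore swap any set of disjoint consecutive pairs among the $m-2$ nodes $x_2,\ldots,x_{m-1}$ and still have a standard tableau. Different sets give different tableaux, so $f^\sigma\geq M(m-2,j)$.
\end{proof}

We now return to Notation \ref{not: main}. The next lemma is a skew version of the bound on $w(\lambda)$ in \cite[Section 3.2]{G}.

\begin{lem}\label{lem: width}
If $\lambda\in\cP(n\mid\gamma)$ and $Q(\lambda)\in\Delta_x$, then $w(\lambda/\gamma)\leq xq$.
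\end{lem}
\begin{proof}
In passing from $X(\gamma)$ to $X(\lambda)$, each element increases by at most $xq$. So the $i$ largest elements of $X(\lambda)$ come from $i$ elements of $X(\gamma)$ that are all at least $\lambda_i-i-xq$. Hence $\gamma_i-i\geq\lambda_i-i-xq$, that is, row $i$ of $\lambda/\gamma$ has at most $xq$ nodes. The same argument for $\lambda'$ bounds the columns.
\end{proof}

\begin{cor}\label{cor: global}
Let $\lambda\in\cP(n\mid\gamma)$, and let $Q(\lambda)\in\Delta_x$.
\begin{itemize}
\item[(a)] If $x=a$, then $f^{\lambda/\gamma}\geq aq-1$, with at most two exceptions $\lambda$.
\item[(b)] If $x=a-1$, then $f^{\lambda/\gamma}\geq(q-1)^a$.
\item[(c)] If $x\leq a-2$, then $f^{\lambda/\gamma}\geq(q-1)^a\sqrt{a!}$.
\end{itemize}
\end{cor}
\begin{proof}
In (a), either $\lambda$ or $\lambda'$ arises from its core by increasing one element of $X(\gamma)$ or $X(\gamma')$. So $\lambda/\gamma$ is a rim hook with $aq$ nodes, and Lemma \ref{lem: rim} applies unless it is a line. If it lies in a row $i\geq2$, then $aq\leq\lambda_{i-1}=\gamma_{i-1}\leq r$, which is false. The same holds for columns. Thus an exceptional $\lambda$ is obtained by adding all $aq$ nodes to the first row or to the first column of $\gamma$.

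Put $j=1$ in (b) and $j=2$ in (c). Then $a\geq j+1$, and Lemma \ref{lem: width} gives $w(\lambda/\gamma)\leq aq-jq\leq aq-ja$. Since $aq-2=2(q-1)+(a-2)q$, Proposition \ref{prop: key} and \eqref{eq: mult} yield
$$f^{\lambda/\gamma}\geq M(aq-2,ja)\geq M(q-1,j)^2\,M(q,j)^{a-2}.$$
For $j=1$ the right-hand side is $(q-1)^2q^{a-2}\geq(q-1)^a$. For $j=2$ we have $3\leq a<p$, so $q\geq5$, and the right-hand side is at least $(q-1)^a\sqrt{a!}$ by Lemma \ref{lem: num}.
\end{proof}

\section{A proof of Theorem \ref{thm: MAIN}}

We first construct the bijection for one core at a time.

\begin{prop}\label{prop: core}
In the setting of Notation \ref{not: main}, there is a bijection
$$\varepsilon_\gamma:\cP(n\mid\gamma)\rightarrow\Irr(F^{\times k}\wr S_a)$$
such that $\varepsilon_\gamma(\lambda)(1)\leq f^{\lambda/\gamma}$ for all $\lambda\in\cP(n\mid\gamma)$.
\end{prop}
\begin{proof}
Consider the following chain of sets $\emptyset=A_0\subseteq A_1\subseteq A_2\subseteq A_3\subseteq A_4$ and thresholds $B_1,\ldots,B_4$.
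$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
i&A_i&B_i\\\hline
1&\text{the exceptions in Corollary \ref{cor: global}(a)}&1\\
2&Q^{-1}(\Delta_a)&aq-1\\
3&Q^{-1}(\Delta_a\cup\Delta_{a-1})&(q-1)^a\\
4&\cP(n\mid\gamma)&(q-1)^a\sqrt{a!}
\end{array}$$
By Corollary \ref{cor: global}, every $\lambda\in A_i\smallsetminus A_{i-1}$ satisfies $f^{\lambda/\gamma}\geq B_i$. By Lemma \ref{lem: local}, the group $F^{\times k}\wr S_a$ has at least $|A_i|$ irreducible characters of degree at most $B_i$.

For $i=1,2,3,4$ in turn, assign to each $\lambda\in A_i\smallsetminus A_{i-1}$ a character of degree at most $B_i$ that has not been used yet. One is always available, because fewer than $|A_i|$ characters have been used at that point. The resulting map is injective and satisfies the inequality. It is bijective because both sets have $|\cQ|$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: MAIN}]
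We construct a suitable bijection $\varepsilon_n:\Irr_{p'}(S_n)\rightarrow\Irr_{p'}(N_n)$ by induction on $n\geq 0$. If $n<p$, then $N_n=S_n$ and we take the identity. Otherwise write $n=aq+r$ as in Notation \ref{not: main}. By Theorem \ref{thm: Mac}, $\cP_{p'}(n)$ is the disjoint union of the sets $\cP(n\mid\gamma)$ for $\gamma\in\cP_{p'}(r)$. By Theorem \ref{thm: Fong}, we may identify
$$\Irr_{p'}(N_n)=\{\theta\times\eta\mid\theta\in\Irr(F^{\times k}\wr S_a),\ \eta\in\Irr_{p'}(N_r)\}.$$
Hence the rule
$$\varepsilon_n(\chi^\lambda)=\varepsilon_\gamma(\lambda)\times\varepsilon_r(\chi^\gamma),\qquad\text{for }\gamma\in\cP_{p'}(r)\text{ and }\lambda\in\cP(n\mid\gamma),$$
defines a bijection. Proposition \ref{prop: core}, the inductive hypothesis and \eqref{eq: concat} give
$$\varepsilon_n(\chi^\lambda)(1)\leq f^{\lambda/\gamma}f^\gamma\leq f^\lambda=\chi^\lambda(1).\qedhere$$
\end{proof}

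\begin{rem}
One cannot simply take $\varepsilon_\gamma(\lambda)=\theta_{Q(\lambda)}$, however the components of the quotient are ordered. Let $n=20$ and $p=5$. The two elements of $\cQ(5,4)$ with $(4)$ or $(1^4)$ in the last position label characters of degree $4^4=256$. For any ordering, they are the quotients of two hook partitions, of degrees $\binom{19}{i}$ and $\binom{19}{4-i}$ for some $i\in[0,4]$. One of these degrees is at most $\binom{19}{2}=171$.
\end{rem}

\section{Appendix}

It remains to check the numerical inequality used in Corollary \ref{cor: global}(c).

\begin{lem}\label{lem: num}
If $q\geq5$ and $2\leq a\leq q-1$ are integers, then
$$M(q-1,2)^2\,M(q,2)^{a-2}\geq(q-1)^a\sqrt{a!}.$$
\end{lem}
\begin{proof}
Put $u=q-1\geq4$ and $v=\sqrt u\geq2$. Then
$$M(q-1,2)=u+\tfrac12(u-2)(u-3)\geq\tfrac54u$$
and
$$M(q,2)=\tfrac12(u^2-u+4)=v^3+\tfrac12(v-2)(v^3-v-2)\geq u\sqrt u.$$
Since $(5/4)^2>\sqrt2$, the product in the statement is at least $u^a\sqrt{2u^{a-2}}$. Finally, $a!=2\cdot3\cdots a\leq2u^{a-2}$.
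\end{proof}

\end{document}
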